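\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}

\newcommand{\lo}{\mathsf{lo}}
\newcommand{\co}{\mathsf{co}}
\newcommand{\occ}{\mathsf{occ}}
\newcommand{\eq}{\mathsf{eq}}
\newcommand{\less}{\mathsf{less}}
\newcommand{\step}{\mathsf{step}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}

\title{Constant-Time Bidirectional Search\\ in the Space of One Burrows--Wheeler Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bidirectional text index keeps track of the occurrences of a pattern while symbols are added to either end of it. It is a standard tool for approximate matching and read alignment. Since its introduction in 2009, fast versions of the bidirectional FM-index have stored two Burrows--Wheeler transforms, one of the text and one of its reversal. Versions with a single transform rely on suffix-array lookups and take polylogarithmic time per symbol.

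We show that the second transform is unnecessary. For every text $T$ of length $n$ over a constant-size alphabet, we give an index of $nH_\kappa(T)+o(n)$ bits that performs both left and right extensions in $O(1)$ worst-case time, without error. Here $H_\kappa$ is the empirical entropy of any order $\kappa\le\frac12\log_\sigma n$, and $\sigma$ is the alphabet size. Up to the lower-order term, these are the bounds of the ordinary one-directional FM-index. For general alphabets, we show that any index for left extensions becomes bidirectional with $O(n\lg(\sigma t)/t)$ additional bits, where a right extension costs $O(t)$ left extensions plus a small additive term.

One component of the construction is a new entropy-compressed layout of the transform, on which backward search advances $\Theta(\lg\lg n)$ symbols in constant time.
\end{abstract}

\section{Introduction}\label{sec:intro}

Searching a large text without decompressing it is now routine, and much of the software that does so is built on the FM-index of Ferragina and Manzini \cite{FM05}. This index stores the Burrows--Wheeler transform (BWT) \cite{BW94} of a text $T\in\Sigma^n$, and represents a pattern $P$ by the interval of sorted suffixes that begin with $P$. Its basic operation, \emph{backward search}, turns the interval of $P$ into that of $aP$. Over a small alphabet this takes constant time, and the index fits in $nH_\kappa(T)+o(n)$ bits, where $H_\kappa$ is the empirical entropy of order $\kappa$ \cite{FMMN07}.

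Many algorithms need to extend the pattern in both directions. To align a read with a few errors, for instance, one matches a piece of it exactly and then grows the match outwards, backtracking over the possible errors \cite{Lam09,KST16}. For such tasks, Lam et al.\ \cite{Lam09} and Schnattinger, Ohlebusch and Gog \cite{SOG12} introduced the \emph{bidirectional} index. It consists of an FM-index of $T$ and an FM-index of the reversal of $T$, and it maintains one interval in each. We call this pair the \emph{bi-interval} of the pattern.

Each of the two transforms determines the other, so half of this space carries no information. The difficulty is that neither can be read off quickly from the other. The BWT records the symbol just \emph{before} each occurrence of $P$, whereas a right extension needs the symbol just \emph{after} it, which is $|P|$ steps away. Belazzougui, Cunial, K\"arkk\"ainen and M\"akinen \cite{BCKM13} gave a range of trade-offs, but their fast variants keep both transforms and their single-transform variant uses suffix-array lookups. Such lookups cannot be done in constant time within $O(n)$ bits \cite{KK26}. This leaves the following question.

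\begin{quote}
\textbf{Problem 1.} \emph{Can a pattern be extended in both directions in constant time, using only the space of a single compressed BWT?}
\end{quote}

Our main result answers it affirmatively. Throughout, $\sigma=|\Sigma|$.

\begin{theorem}[Bidirectional search with one transform]\label{thm:main}
Let $\sigma=O(1)$ and $\kappa\le\frac12\log_\sigma n$. Every text $T\in\Sigma^n$ has an index of
\[
nH_\kappa(T)+O\!\left(\frac{n\lg\lg\lg n}{\lg\lg n}\right)
\]
bits that maintains the bi-interval of a pattern under left and right extensions, in $O(1)$ worst-case time per extension, on a word RAM with $\Theta(\lg n)$-bit words.
\end{theorem}

The answers are always correct, and an extension that does not occur in $T$ is reported as such. As far as we know, constant time was not previously achieved with any leading constant below $2$, even relative to the uncompressed size $n\lg\sigma$.

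Our second result applies to large alphabets and treats the underlying FM-index as a black box.

\begin{theorem}[Black-box version]\label{thm:blackbox}
Let $2\le\sigma\le n/\lg^2n$, and let $t$ be a power of two with $16\le t\le\lg^{1/4}n$. Given any data structure that performs left extensions on bi-intervals, $O(n\lg(\sigma t)/t)$ additional bits suffice to perform a right extension with at most $2t$ left extensions and $O(\lg^*n+\lg\sigma/\lg\lg n)$ further time.
\end{theorem}

To pass from Theorem \ref{thm:blackbox} to Theorem \ref{thm:main}, we must carry out an unbounded number of left extensions in constant time. The following result does this with $o(n)$ redundancy.

\begin{theorem}[Multi-symbol backward search]\label{thm:multi}
Let $\sigma=O(1)$ and $\kappa\le\frac12\log_\sigma n$. There is a power of two $k=\Theta(\lg\lg n)$ and a data structure of $nH_\kappa(T)+O(n\lg\lg n/\lg^{1/6}n)$ bits which, given the bi-interval of $P$ and a string $Y$ with $|Y|\le k$, returns the bi-interval of $YP$ in $O(1)$ time.
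\end{theorem}

Our interface differs from that of the two-transform index in one respect. In addition to the bi-interval, a search keeps the current pattern and $O(1)$ words per pattern symbol, as a backtracking search does on its stack. The most recent extension can be undone in constant time. We do not support arbitrary contractions of the pattern, and we do not claim that our lower-order terms are optimal.

\paragraph{Techniques.}
The symbols that can follow $P$ are governed by the longest suffix of $P$ that can be followed by two different symbols. We sample such suffixes along suffix links, as in the fully compressed suffix tree of Russo, Navarro and Oliveira \cite{RNO11}. A right extension is applied to the nearest sample and then carried back to $P$ by left extensions. The obstacle is that samples are found in one sorted order and must be used in the other, and a pointer between the two orders costs $\lg n$ bits. We replace the pointers by a hierarchy of short hints, using the bucketing method of monotone minimal perfect hashing \cite{BBPV09}. For Theorem \ref{thm:multi}, we let most rows of the BWT store nothing, and let about a $1/k$ fraction store $k$ symbols each.

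\subsection{Related Work}

Bidirectional search goes back to affix trees and affix arrays \cite{Maa03,Str07}, which take $\Theta(n\lg n)$ bits. Following \cite{Lam09,SOG12}, constant-time extensions were obtained in $O(n\lg\sigma)$ bits \cite{BCKM13}, and constant-time contractions were added by Belazzougui and Cunial \cite{BC19}. The bidirectional $r$-index \cite{ANS22} is designed for repetitive texts, and it too stores a transform in each direction. With a single compressed suffix array, a right extension can be done by a binary search that uses suffix-array lookups \cite{RNOM09,BCKM13}.

Several of our tools have close precedents. Belazzougui and Navarro \cite{BN14} used monotone hashing to replace rank queries in text indexes. Jumping several symbols at once underlies the compressed suffix array of Grossi and Vitter \cite{GV05}, where each additional jump length costs another $\Theta(n\lg\sigma)$ bits. The point of Theorem \ref{thm:multi} is that all lengths up to $k$ share one compressed copy of the text. Its content-defined sampling is a simple relative of the string synchronizing sets of Kempa and Kociumaka \cite{KK19}, and its entropy coding follows \cite{GN06,FV07}. For long repeats we use run-length encoding, as in \cite{MN05}, together with a bound of K\"arkk\"ainen, Manzini and Puglisi \cite{KMP09}.

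\paragraph{Organization.}
Section \ref{sec:prelim} fixes notation and lists the known results we use. Section \ref{sec:overview} states our central reduction, derives Theorems \ref{thm:main} and \ref{thm:blackbox}, and outlines the proofs. Section \ref{sec:multi} proves Theorem \ref{thm:multi}. Sections \ref{sec:hints} and \ref{sec:right} prove the reduction.

\section{Background and Preliminaries}\label{sec:prelim}

We write $\lg$ for $\log_2$ and assume that $n$ is sufficiently large. The alphabet is $\Sigma=\{0,\dots,\sigma-1\}$. The last symbol of $T=T[0..n)$ is a terminator that occurs nowhere else, and positions are taken modulo $n$. We let $\occ(P)$ be the number of positions $x$ with $T[x..x+|P|)=P$. The empirical entropy of order $\kappa$ is given by
\[
nH_\kappa(T)=\sum_{|w|=\kappa}\occ(w)\lg\occ(w)-\sum_{|w|=\kappa+1}\occ(w)\lg\occ(w)\ \le\ n\lg\sigma .
\]
This agrees with the usual non-cyclic definition, since contexts containing the terminator contribute nothing. The \emph{colexicographic} (colex) order compares strings from right to left.

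\subsection{Bi-intervals and Backward Search}

Sort the $n$ positions $x$ by the lexicographic order of $T[x]T[x+1]\cdots$. The rank of $x$, counted from $0$, is its \emph{row}. Its rank in the colex order of $\cdots T[x-2]T[x-1]$ is its \emph{co-row}. The terminator ensures that there are no ties. For a string $P$, let
\[
\lo(P)=\#\{x: T[x..x+|P|)<_{\rm lex}P\},\qquad
\co(P)=\#\{x: T[x-|P|..x)<_{\rm colex}P\}.
\]
The rows that begin with $P$ form the interval $[\lo(P),\lo(P)+\occ(P))$. The co-rows that end with $P$ form its \emph{co-interval} $[\co(P),\co(P)+\occ(P))$. The \emph{bi-interval} of $P$ is the triple $(\lo(P),\co(P),\occ(P))$.

For $0\le i\le n$ and a string $Y$, let $\eq(i,Y)$ be the number of rows smaller than $i$ whose position is preceded in $T$ by $Y$. Let $\less(i,Y)$ be the number of such rows whose $|Y|$ preceding symbols are instead colex-smaller than $Y$. Put $\step(i,Y)=\lo(Y)+\eq(i,Y)$. The following standard identities are proved in Appendix \ref{app:lf}.

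\begin{fact}[Backward search]\label{fact:lf}
The map $x\mapsto x-|Y|$ sends the rows smaller than $i$ that are preceded by $Y$, in order, onto the rows $[\lo(Y),\step(i,Y))$. If $i=\lo(P)$ and $j=i+\occ(P)$, then
\begin{equation}\label{eq:left}
\begin{gathered}
\lo(YP)=\step(i,Y),\qquad \occ(YP)=\eq(j,Y)-\eq(i,Y),\\
\co(YP)=\co(P)+\less(j,Y)-\less(i,Y).
\end{gathered}
\end{equation}
If $Y=Y_2Y_1$, $i'=\step(i,Y_1)$ and $i_0=\lo(Y_1)$, then
\begin{equation}\label{eq:compose}
\begin{aligned}
\eq(i,Y)&=\eq(i',Y_2)-\eq(i_0,Y_2),\\
\less(i,Y)&=\less(i,Y_1)+\less(i',Y_2)-\less(i_0,Y_2).
\end{aligned}
\end{equation}
\end{fact}

Let $R[i]=T[x]$, where $x$ is the position with co-row $i$. Thus $R$ is the BWT of the reversed text, the string that we will \emph{not} store. Let $\rank_c(i)$ count the symbols $c$ in $R[0..i)$. The mirror image of \eqref{eq:left} is
\begin{equation}\label{eq:right}
\begin{gathered}
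\co(Pc)=\co(c)+\rank_c(\co(P)),\qquad
\co(Pc)+\occ(Pc)=\co(c)+\rank_c(\co(P)+\occ(P)),\\
\lo(Pc)=\lo(P)+\textstyle\sum_{b<c}\occ(Pb).
\end{gathered}
\end{equation}

\subsection{Branching Strings}

Let $\deg(U)$ be the number of symbols $c$ such that $Uc$ occurs in $T$. We call $U$ \emph{branching} if $\deg(U)\ge2$. Every suffix of a branching string is branching. The trie of the $n$ distinct strings $T[x]T[x+1]\cdots$ shows that $\sum_{U\text{ branching}}(\deg(U)-1)=n-1$. Hence
\begin{equation}\label{eq:deg}
\sum_{U\text{ branching}}\deg(U)\le 2n .
\end{equation}
We also use the bound on the sum of irreducible LCP values, applied to the reversed text.

\begin{fact}[\cite{KMP09}]\label{fact:irr}
Let $\lambda_i$ be the length of the longest common suffix of co-rows $i-1$ and $i$. The sum of $\lambda_i$ over all $i$ with $R[i-1]\ne R[i]$ is $O(n\lg n)$.
\end{fact}

\subsection{Succinct Building Blocks}

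\begin{fact}\label{fact:tools}
For $u\le n^{O(1)}$, the following structures exist, with all operations in $O(1)$ worst-case time.
\begin{enumerate}
\item[(a)] A bitvector of length $u$ with $m$ ones, with rank and select for both bit values, in $O(m\lg(2+u/m)+u\lg\lg u/\lg u)$ bits \cite{RRR07}.
\item[(b)] A set of $m$ integers below $u$, with membership and the rank of any member, in $O(m\lg(2+u/m)+\lg n)$ bits \cite{RRR07}.
\item[(c)] A non-decreasing sequence of $m$ integers in $[0,u]$, with random access, in $O(m\lg(2+u/m)+\lg n)$ bits \cite{Eli74,RRR07}.
\item[(d)] An ordered tree with $m$ nodes, as balanced parentheses, with matching parenthesis, parent, depth, level ancestor, preorder and postorder, in $O(m+\lg n)$ bits \cite{NS14}.
\item[(e)] A dictionary of $m\ge1$ keys and values of $b=O(\lg n)$ bits each, in $O(mb)$ consecutive bits \cite{FKS84}.
\end{enumerate}
\end{fact}

The shared look-up tables of these structures take $n^{1-\Omega(1)}$ bits, which we ignore. For $\lambda\ge2$ we have $2+u/m\le\lambda(1+u/(\lambda m))$, and therefore
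\begin{equation}\label{eq:lin}
m\lg(2+u/m)=O(m\lg\lambda+u/\lambda).
\end{equation}

\paragraph{The search state.}
The index specifies a prime $p\in[n^3,2n^3]$ and a nonzero residue $\beta$, together with $\beta^{-1}$. The \emph{fingerprint} \cite{KR87} of a string $Z$ is $\varphi(Z)=\sum_iZ[i]\beta^i\bmod p$. A search keeps its pattern in a packed array that grows in both directions from index $0$. For each index $j$ it keeps $\beta^{j}$, $\beta^{-j}$ and $F(j)$, where $F(0)=0$ and $F(j+1)-F(j)=P[j]\beta^j$ modulo $p$. These values are updated in constant time at either end. They give the fingerprint $(F(j)-F(i))\beta^{-i}$ of any substring $P[i..j)$ in constant time. We only extend patterns that occur in $T$.

\section{Technical Overview}\label{sec:overview}

Set $\ell=\lceil\lg n\rceil^5$. Theorems \ref{thm:main} and \ref{thm:blackbox} are two instances of the following reduction.

\begin{theorem}[Right extensions from left extensions]\label{thm:reduction}
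Let $2\le\sigma\le n/\lg^2n$. Let $\tau_0=\ell\ge\tau_1>\dots>\tau_h\ge2$, where $\tau_1,\dots,\tau_h$ are powers of two. If $h\ge2$, assume that $\tau_1\lg\sigma=O(\lg n)$. There is a data structure of
\[
O\Bigg(\sum_{j=1}^h\frac{n\lg(\sigma\tau_{j-1})}{\tau_j}+\frac{hn\lg\lg n}{\lg n}\Bigg)
\]
bits that performs a right extension using $O(h+\lg\sigma/\lg\lg n)$ time and at most two left extensions, each by a string of length at most $\tau_h$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Perform left extensions with Theorem \ref{thm:multi}. Apply Theorem \ref{thm:reduction} with $h=2$, $\tau_1=k^2$ and $\tau_2=k$. Since $k=\Theta(\lg\lg n)$, the two terms of the sum are $O(n/\lg\lg n)$ and $O(n\lg\lg\lg n/\lg\lg n)$. Every operation takes constant time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blackbox}]
If $\sigma\ge\lg n$, take $h=1$ and $\tau_1=t$, and note that $\lg(\sigma\ell)=O(\lg\sigma)$. Otherwise let $\tau^*$ be the largest power of two that is at most $\sqrt{\lg n}$. Put $s_1=t$, $s_2=t^2$ and $s_{i+1}=\min(2^{\sqrt{s_i}},\tau^*)$ for $i\ge2$, stopping when $\tau^*$ is reached. This is an increasing sequence of $h=O(\lg^*n)$ powers of two. Take $\tau_j=s_{h+1-j}$. The space is
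\[
O\Bigg(\frac{n\lg\sigma}{t}+\frac{n\lg t}{t}+\sum_{i\ge2}\frac{n}{\sqrt{s_i}}+\frac{n\lg\ell}{\tau^*}\Bigg)=O\!\left(\frac{n\lg(\sigma t)}{t}\right).
\]
In both cases the two left extensions are done one symbol at a time.
\end{proof}

\subsection{Proof Overview of Theorem \ref{thm:reduction}}

Sample the branching strings whose length lies in one residue class modulo $\tau$. By \eqref{eq:deg}, some class has only $O(n/\tau)$ of them. Let $U$ be the longest sampled suffix of $P$, and suppose that we know the bi-intervals of $U$ and $Uc$. If $P$ is at most $\tau$ symbols longer than $U$, one left extension of $Uc$ gives the answer. Otherwise the suffix $W$ of $P$ of length $|U|+\tau$ is not branching. All its occurrences are then followed by the same symbol, so the answer for $P$ can be read off from the answer for $W$.

The co-intervals of the samples form a nested family, and $O(\lg\tau)$ bits per sample suffice both to store it and to find $U$. The expensive quantity is $\lo(Uc)$, which appears to need $\lg n$ bits. However, the search already knows the string $Uc$. A hint of $O(\lg\lg n)$ bits then suffices to find its lexicographic rank among the samples.

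To get below $\lg\lg n$ bits we use a second, sparser set of samples, with spacing $\tau'$. Write $U=YU'$, where $U'$ is in the sparser set and $|Y|<\tau'$. Then $\lo(Uc)$ is a monotone function of the pair $(Y,\lo(U'c))$. This pair comes from a universe only about $\sigma^{\tau'}$ times larger than $n$, so hints of $O(\lg(\tau'\lg\sigma))$ bits suffice. Repeating this step gives the hierarchy in Theorem \ref{thm:reduction}.

These bounds require the samples to have polylogarithmic length. Longer branching strings can be numerous, but by Fact \ref{fact:irr} the parts of $R$ that they occupy have few runs. We store those parts explicitly.

\subsection{Proof Overview of Theorem \ref{thm:multi}}

Suppose that every $k$th text position stores its $k$ preceding symbols, and that these blocks are listed in row order. This stores the text once. It is not yet useful for backward search, because neighboring rows have unrelated offsets from the stored positions.

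We therefore choose the stored positions by content, so that rows with a common prefix of length $\Theta(\lg n)$ have the same offset. A range of such rows corresponds, in order, to a subsequence of the stored blocks. One select query locates each end of this subsequence, and rank queries then count left contexts up to the block boundary. Two such steps always cover $k$ symbols.

\section{Backward Search by Many Symbols at Once}\label{sec:multi}

In this section we prove Theorem \ref{thm:multi}. We tabulate $\lo(Y)$ for all $|Y|\le k$. By \eqref{eq:left}, it then suffices to compute $\eq(i,Y)$ and $\less(i,Y)$ in constant time.

\paragraph{Setup and Notation.}
Let $k$ be the largest power of two with $\sigma^{2k}\le\sqrt{\lg n}$, and let
\[
q=\left\lfloor\frac{\lg n}{8\lg\sigma}\right\rfloor,\qquad \pi=\lceil q^{1/3}\rceil,\qquad \gamma=\pi^{-1/2}=\Theta(\lg^{-1/6}n).
\]
For large $n$ we have $k\le\pi\le q/2$. The \emph{block} of a position $x$ is $T[x-k..x)$. Define
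\[
\cost(y)=\lg\frac{\occ(T[y+1..y+\kappa+1))}{\occ(T[y..y+\kappa+1))}\ge0,
\qquad\text{so that}\qquad \sum_y\cost(y)=nH_\kappa(T).
\]
The cost of the block of $x$ is $\sum_{y=x-k}^{x-1}\cost(y)$.

Given $\cA\subseteq\Sigma^q$, a position $x$ is an \emph{anchor} if $T[x..x+q)\in\cA$. It is \emph{covered} if $[x,x+\pi)$ contains an anchor, and then $d(x)\ge0$ denotes the distance to the first one. It is \emph{stored} if it is covered and $k$ divides $d(x)$. Finally, $x$ is \emph{regular} if $T[x-k..x+q)$ has a period smaller than $\pi$, and \emph{exceptional} if it is neither covered nor regular.

\begin{lemma}\label{lem:anchors}
There is a set $\cA$ for which the number of anchors and exceptional positions is $O(\gamma n)$, and the blocks of the anchors have total cost $O(\gamma kn)$.
\end{lemma}

We prove this in Section \ref{sec:anchorproof}. Fix such a set.

\begin{claim}\label{clm:disjoint}
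There are $O(n/k)$ stored positions, and their blocks have total cost at most $nH_\kappa(T)+O(\gamma kn)$.
\end{claim}

\begin{proof}
Let $x<x'<x+k$ both be stored. If $[x,x')$ contained no anchor, then $d(x)-d(x')=x'-x$, which is not divisible by $k$. So $d(x)<k$, which forces $d(x)=0$. Thus $x$ is an anchor. It follows that the stored positions that are not anchors have pairwise disjoint blocks. There are at most $n/k$ of these, of total cost at most $nH_\kappa(T)$. Lemma \ref{lem:anchors} accounts for the anchors.
\end{proof}

\subsection{Storing the Blocks}\label{sec:blocks}

Let $M$ be the sequence of blocks of the stored positions, in row order. Let $M'$ be the same sequence for the exceptional positions. Both are sequences of length $O(n/k)$ over $\Sigma^k$. Cut them into \emph{groups} of $g=\lfloor\lg n/(4k\lg\sigma)\rfloor$ blocks. There are $O(n/\lg n)$ groups, and at most $n^{1/4}$ possible contents for a group. We store $M'$ verbatim, in $O(\gamma kn)$ bits.

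\begin{claim}\label{clm:code}
The sequence $M$ can be stored in $nH_\kappa(T)+O(\gamma kn)$ bits so that any group can be retrieved in constant time.
\end{claim}

\begin{proof}
For $w\in\Sigma^\kappa$ occurring in $T$, give the symbol $a$ probability $\occ(aw)/\occ(w)$ of preceding $w$. Applying this rule $k$ times, sliding the context to the left, gives a distribution on blocks preceding $w$. Its $g$-fold product is a distribution on groups.

Suppose that all rows of a full group begin with the same $w$. The group then has probability $2^{-C}$, where $C$ is the total cost of its blocks. So its rank $r\ge1$ in order of decreasing probability is at most $2^C$. We store $r$ in binary without its leading $1$, in at most $C$ bits. Rows that begin with the same $w$ are consecutive, so at most $\sigma^\kappa+1\le\sqrt n+1$ groups remain. We store them verbatim.

By Claim \ref{clm:disjoint}, the codes have the stated total length. Their offsets take $O(n\lg\lg n/\lg n)$ bits by Fact \ref{fact:tools}(c). A bitvector on the groups marks where the context $w$ or the type of encoding changes, and a small table records each change. The decoding tables, indexed by $(w,r)$, have at most $n^{3/4}$ entries.
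\end{proof}

\begin{claim}\label{clm:rank}
With $O(n\lg\lg n/\sqrt{\lg n})$ more bits, the following take constant time for every colex interval $I\subseteq\Sigma^k$: counting the entries from $I$ in a prefix of $M$ or $M'$, and selecting the $j$th entry from $I$.
\end{claim}

\begin{proof}
There are at most $\sigma^{2k}\le\sqrt{\lg n}$ intervals. For each one, write down in unary how many entries from $I$ each group contains. By Fact \ref{fact:tools}(a), this bitvector takes $O(n\lg\lg n/\lg n)$ bits. It gives the count before any group, and the group that holds the $j$th entry. The query is completed inside one group by a table of $n^{1/4}\lg^{O(1)}n$ bits.
\end{proof}

\subsection{Counting Inside a Piece}

A \emph{piece} is a maximal interval of rows that agree on their first $q+\pi$ symbols. There are at most $\sigma^{2q}\le n^{1/4}$ pieces. Whether $x$ is covered, and the value $d(x)$, depend only on its piece. The \emph{offset} of a covered piece is $o=d(x)\bmod k$, and its \emph{reach} is $k-o$. An uncovered piece has reach $k$.

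Two bitvectors mark the first rows of the pieces and the exceptional rows. For each piece we store its common prefix, its offset if it is covered, and the values $\eq(s,Y)$ and $\less(s,Y)$ at its first row $s$, for all $|Y|\le k$.

\begin{claim}\label{clm:piece}
If $|Y|$ is at most the reach of the piece containing row $i-1$, then $\eq(i,Y)$ and $\less(i,Y)$ can be computed in constant time.
\end{claim}

\begin{proof}
Let the piece have first row $s$ and common prefix $W$. It suffices to count among its first $j=i-s$ rows.

Suppose that the piece is covered, with offset $o$. Write $W=XW'$ with $|X|=o$. By Fact \ref{fact:lf}, the map $x\mapsto x+o$ sends the rows of the piece, in order, onto the rows that begin with $W'$ and are preceded by $X$. All these rows are stored, because $d(x+o)=d(x)-o$. The rows beginning with $W'$ form an interval. Hence the images are \emph{consecutive} among the entries of $M$ that end with $X$.

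We store with the piece the number $b$ of earlier entries of $M$ that end with $X$. Selecting the $(b+1)$th and $(b+j)$th such entries gives a range of $M$. In this range we count the entries that end with $YX$, and those that end with $Y'X$ for some $Y'<_{\rm colex}Y$ of length $|Y|$. Since $|YX|\le k$, all three conditions describe colex intervals of $\Sigma^k$, and Claim \ref{clm:rank} applies.

Suppose now that the piece is uncovered, so that each of its rows is regular or exceptional. All its regular rows have the same block. Indeed, let two of them have periods $e,e'<\pi$. Their common first $q\ge2\pi$ symbols have both periods, and so have period $\gcd(e,e')$ by the Fine--Wilf theorem \cite{FW65}. Both blocks are the leftward continuation of this period. We store that block with the piece. The exceptional rows among the first $j$ form a range of $M'$, which we find by rank queries and handle by Claim \ref{clm:rank}. The other rows all contribute equally.
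\end{proof}

\subsection{Query Algorithm}

Let $|Y|\le k$. If $i=0$, both answers are $0$. Otherwise consider the piece containing row $i-1$, with first row $s$. If its reach is at least $|Y|$, apply Claim \ref{clm:piece}. If not, the piece is covered and has offset $o>0$. Write $Y=Y_2Y_1$ with $|Y_1|=k-o$, so that $|Y_2|\le o$. Compute $\eq(i,Y_1)$ and $\less(i,Y_1)$ by Claim \ref{clm:piece}.

If $\eq(i,Y_1)=\eq(s,Y_1)$, no row in $[s,i)$ is preceded by $Y_1$. Then
\[
\eq(i,Y)=\eq(s,Y),\qquad \less(i,Y)=\less(s,Y)+\less(i,Y_1)-\less(s,Y_1).
\]

Otherwise let $x$ be the position of the last row in $[s,i)$ that is preceded by $Y_1$, and let $i'=\step(i,Y_1)$. By Fact \ref{fact:lf}, row $i'-1$ is the row of $x'=x-(k-o)$. We check that its piece has reach at least $|Y_2|$.
\begin{itemize}
\item If $x'$ is uncovered, the reach is $k$.
\item If $x'$ is covered and $[x',x)$ contains no anchor, then $d(x')=d(x)+k-o$ is divisible by $k$. The reach is again $k$.
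\item If $[x',x)$ contains an anchor, then $d(x')<k-o$. The reach is $k-d(x')>o$.
\end{itemize}
So Claim \ref{clm:piece} gives $\eq(i',Y_2)$ and $\less(i',Y_2)$. We finish by \eqref{eq:compose}, whose terms involving $i_0$ depend only on $(Y_1,Y_2)$ and are tabulated.

\subsection{Space Analysis}

The sequences $M$ and $M'$ take $nH_\kappa(T)+O(\gamma kn)$ bits, and Claim \ref{clm:rank} adds $O(n\lg\lg n/\sqrt{\lg n})$. The two bitvectors on rows take $O(\gamma n\lg\lg n)$ bits. All tables take $n^{1-\Omega(1)}$ bits. The total is $nH_\kappa(T)+O(n\lg\lg n/\lg^{1/6}n)$, as stated in Theorem \ref{thm:multi}.

\subsection{Proof of Lemma \ref{lem:anchors}}\label{sec:anchorproof}

Put each string of $\Sigma^q$ in $\cA$ independently with probability $\gamma$. The expected number of anchors is $\gamma n$. Each text position lies in $k$ blocks, so the expected total cost of the anchors' blocks is $\gamma k\,nH_\kappa(T)=O(\gamma kn)$.

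If the $\pi$ substrings of length $q$ starting in $[x,x+\pi)$ are distinct, then $x$ is uncovered with probability $(1-\gamma)^\pi\le e^{-1/\gamma}\le\gamma$. It remains to count the non-regular positions $x$ for which two of these substrings coincide, say at $y$ and $y+e$ with $0<e<\pi$.

In this case $T[y..y+e+q)$ has period $e$. Extend it to the left as far as this period continues, reaching a position $s$. The extension stops because the terminator is unique. As $x$ is not regular, $x-k<s<x+\pi$. Moreover,
\[
T[s..s+q)\text{ has period }e,\qquad T[s-1]\ne T[s-1+e].
\]
For fixed $e$, two positions $s<s'$ with these properties satisfy $s'-s>q-e\ge q/2$. Otherwise $s'-1$ and $s'-1+e$ would both lie in $[s,s+q)$. So there are at most $2\pi n/q$ possible pairs $(e,s)$, each accounting for at most $k+\pi$ positions $x$. This gives $O(\pi^2n/q)=O(\gamma n)$ positions.

By Markov's inequality, some $\cA$ makes all three quantities at most four times their expectations. \qed

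\section{Ranking with Short Hints}\label{sec:hints}

The next two lemmas are versions of the common-prefix bucketing of Belazzougui, Boldi, Pagh and Vigna \cite{BBPV09}. In each, the caller presents a member of a fixed set together with a \emph{hint} that was computed for it in advance.

\begin{lemma}\label{lem:strings}
Let $\cE$ be a set of $m=O(n)$ strings of length at most $\ell$. For a suitable $\beta$, there is a structure of $O(m+\lg n)$ bits and a hint of $O(\lg(\sigma\ell))$ bits for each $X\in\cE$, with the following property. The lexicographic rank of $X$ in $\cE$ can be computed in constant time from the hint and the fingerprint of one prefix of $X$, whose length the hint specifies.
\end{lemma}

\begin{proof}
Sort $\cE$, placing a proper prefix before its extensions, and cut the list into buckets of $\lceil\lg n\rceil$ strings. Label each bucket by the longest common prefix $Z$ of its members. A bucket labeled $Z$ contains either $Z$ itself, or two consecutive strings that begin with $Z$ and have different next symbols. There are at most $\sigma-1$ such consecutive pairs, so at most $\sigma$ buckets share a label. Number the buckets that share each label.

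Two distinct labels of equal length have equal fingerprints for fewer than $\ell$ values of $\beta$. There are $O(n^2)$ pairs and $p\ge n^3$, so some nonzero $\beta$ separates them all. By Fact \ref{fact:tools}(e), we can map $(|Z|,\varphi(Z),\text{number})$ to the index of the bucket, using $O(\lg n)$ bits per bucket. The hint of $X$ consists of $|Z|$, the number, and the position of $X$ in its bucket.
\end{proof}

\begin{lemma}\label{lem:ints}
Let $2\le b=O(\lg n)$, let $K$ be a set of $m$ integers in $[0,2^bn)$, and let $f:K\to\{0,\dots,2bn\}$ be non-decreasing. There is a structure of $O(m\lg b+n/b)$ bits and a hint of $O(\lg b)$ bits for each $z\in K$, such that $f(z)$ can be computed in constant time from $z$ and its hint.
\end{lemma}

\begin{proof}
Divide each key by $b2^b$. The quotient is its \emph{class}, and we write the remainder with $2b$ bits. There are $O(n/b)$ classes. By Fact \ref{fact:tools}(c) and \eqref{eq:lin}, the number of keys before each class can be stored in $O(m+n/b)$ bits.

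Cut a class of $j$ keys into $\lfloor j/b\rfloor$ full buckets of $b$ consecutive keys, followed by a partial bucket. Label a full bucket by the longest common prefix $Z$ of its remainders. It contains the largest remainder of the class that begins with $Z0$, so labels within a class are distinct. By Fact \ref{fact:tools}(e), a dictionary from labels to bucket numbers takes $O(j)$ bits. Pad it to exactly $Cj$ bits, for a fixed constant $C$, so that the class counts also locate it.

The hint of $z$ says whether its bucket is full, and gives $|Z|$ and the position of $z$ in the bucket. From this we obtain the rank of $z$ in $K$. The values of $f$ are stored in this order by Fact \ref{fact:tools}(c). By \eqref{eq:lin} with $\lambda=b^2$, they take $O(m\lg b+n/b)$ bits.
\end{proof}

\section{Right Extensions from Left Extensions}\label{sec:right}

We now prove Theorem \ref{thm:reduction}.

\paragraph{Setup and Notation.}
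Call a pattern \emph{deep} if it has a branching suffix of length $\ell$, and \emph{shallow} otherwise. All branching suffixes of a shallow pattern are shorter than $\ell$. For an integer $\rho\in[0,\tau_1)$, to be chosen in Section \ref{sec:space}, and for $1\le j\le h$, define
\begin{align*}
\cS_j&=\{\varepsilon\}\cup\{U\text{ branching}:\ |U|<\ell,\ |U|\equiv\rho \pmod{\tau_j}\},\\
\cE_j&=\{Uc:\ U\in\cS_j,\ c\in\Sigma,\ \occ(Uc)>0\},
\end{align*}
where $\varepsilon$ is the empty string. Then $\cS_1\subseteq\dots\subseteq\cS_h$. Put $m_j=|\cE_j|$, and note that $|\cS_j|\le m_j\le2n$.

\begin{claim}\label{clm:gap}
Let $V$ be branching with $|V|<\ell$, and let $U$ be its longest suffix in $\cS_j$. Then $|V|-|U|<\tau_j$.
\end{claim}

\begin{proof}
Otherwise $V$ has suffixes of lengths $|U|+1,\dots,|U|+\tau_j$. They are all branching, and one of them has length congruent to $\rho$.
\end{proof}

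\subsection{Deep Patterns}

\begin{lemma}\label{lem:deep}
With $O(n\lg\lg n/\lg n)$ bits, we can test in constant time whether $P$ is deep. If it is, we can extend it to the right in time $O(1+\lg\sigma/\lg\lg n)$.
\end{lemma}

\begin{proof}
Call the co-interval of a branching string $Z$ of length $\ell$ a \emph{zone}. The zones are disjoint. Each contains two adjacent co-rows $i-1,i$ with $R[i-1]\ne R[i]$, and every such pair inside a zone has $\lambda_i\ge\ell$. Split each zone into maximal runs of equal symbols of $R$. The number of runs is at most twice the number of these pairs. By Fact \ref{fact:irr}, it is $N=O(n\lg n/\ell)=O(n/\lg^4n)$.

Mark the starts of the runs in a bitvector. For each run, store its symbol, its length and the start of its zone. In a dictionary keyed by zone and symbol, store $\co(Zc)$ whenever $Zc$ occurs. It has at most $N$ entries. The pattern $P$ is deep exactly when $|P|\ge\ell$ and $\co(P)$ lies in a run, and this can be tested in constant time.

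Next we support the following query: given $r$ and $c\le\sigma$, find the total length of those among the first $r$ runs whose symbol is smaller than $c$. Build a tree of degree $\lceil\lg n\rceil$ over $\{0,\dots,\sigma\}$. Each node has the list of runs whose symbols lie below it, and nodes with empty lists are omitted. For each prefix of this list and each child, store the number of runs in the prefix that belong to that child, and the total length of those that belong to smaller children. A query follows the path to $c$ and spends constant time per level. There are $O(1+\lg\sigma/\lg\lg n)$ levels, and the space is $O(N\lg^3n)=O(n/\lg n)$ bits.

After correcting for the two partial runs at its ends, we can therefore count the symbols smaller than or equal to any given value in any interval inside a zone. If $P$ is deep and has suffix $Z$ of length $\ell$, its co-interval lies in the zone of $Z$. Counting there gives $\occ(Pc)$ and, by \eqref{eq:right}, $\lo(Pc)$. If $Pc$ occurs, then $\co(Pc)$ is $\co(Zc)$ plus the number of symbols $c$ in $R[\co(Z)..\co(P))$.
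\end{proof}

\subsection{Finding the Sampled Suffixes}\label{sec:trees}

For each $j$, arrange $\cS_j$ as a tree with root $\varepsilon$. The parent of a string is its longest proper suffix in $\cS_j$, and children are in colex order. Since suffixes of branching strings are branching, a node of depth $\delta\ge1$ has length $\rho_j+(\delta-1)\tau_j$, where $\rho_j\in[1,\tau_j]$ is congruent to $\rho$. The co-intervals of the children of a node are disjoint subintervals of its own.

Store the tree by Fact \ref{fact:tools}(d). Interleave its parentheses with the co-rows, so that the pair of each node encloses exactly its co-interval. Record the interleaving in a bitvector with a $1$ for each parenthesis and a $0$ for each co-row. This gives $\co(U)$ and $\occ(U)$ for every node $U$.

\begin{claim}\label{clm:find}
Given $|P|$ and $\co(P)$, the node of the longest suffix $U_j$ of $P$ in $\cS_j$ can be found in constant time.
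\end{claim}

\begin{proof}
Find the last parenthesis before co-row $\co(P)$. If it is opening, let $V$ be its node. Otherwise let $V$ be the parent of its node. The ancestors of $V$, including $V$, are exactly the members of $\cS_j$ with which this co-row ends. Since it also ends with $P$, the node $U_j$ is the deepest of these ancestors of length at most $|P|$. Lengths are determined by depths, so one level-ancestor query finds it.
\end{proof}

Using Fact \ref{fact:tools}(b), store the pairs $(c,\mathrm{preorder}(U))$ for $Uc\in\cE_j$, and separately the pairs $(c,\mathrm{postorder}(U))$. Each set takes $O(m_j\lg\sigma+\lg n)$ bits. By \eqref{eq:right}, $\co(Uc)$ is non-decreasing in the order of the first set, and $\co(Uc)+\occ(Uc)$ is non-decreasing in the order of the second. Store both sequences by Fact \ref{fact:tools}(c).

Given a node $U$ and a symbol $c$, we can now test whether $Uc$ occurs, and obtain $\co(Uc)$ and $\occ(Uc)$, in constant time. The rank in the first set indexes an array holding the hints defined next. With each node $U$ we also store the smallest symbol $c_U$ for which $Uc_U$ occurs. Note that $\lo(U)=\lo(Uc_U)$.

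\subsection{Crossing to Lexicographic Order}

\begin{lemma}\label{lem:cross}
Let $U_1,\dots,U_h$ be the suffixes of the current pattern given by Claim \ref{clm:find}. For any $c$ such that $U_hc$ occurs, $\lo(U_hc)$ can be computed in $O(h)$ time. Level $j$ uses $O(m_j\lg(\sigma\tau_{j-1})+n/\tau_j)$ bits.
\end{lemma}

\begin{proof}
Each $U_j$ is a suffix of $U_h$, so $U_jc\in\cE_j$. We compute $\lo(U_jc)$ for $j=1,\dots,h$ in turn.

For $j=1$, apply Lemma \ref{lem:strings} to $\cE_1$. This fixes $\beta$. The function $\lo$ is non-decreasing in lexicographic order, so Fact \ref{fact:tools}(c) stores its values on $\cE_1$ in $O(m_1\lg\tau_1+n/\tau_1)$ bits. Every prefix of $U_1c$ is a substring of $Pc$, so the search state gives its fingerprint in constant time. Thus we obtain the rank of $U_1c$, and then $\lo(U_1c)$.

Now let $j\ge2$. For $Uc\in\cE_j$, write $U=YU'$, where $U'$ is the longest suffix of $U$ in $\cS_{j-1}$. By Claim \ref{clm:gap}, $|Y|<\tau_{j-1}$. Give $Uc$ the key and value
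\[
\big(|Y|,\ Y,\ \lo(U'c)\big)\ \longmapsto\ |Y|(n+1)+\lo(Uc).
\]
Since $\lo(Uc)=\step(\lo(U'c),Y)$, the value is a function of the key. It is non-decreasing when keys are ordered lexicographically. Indeed, $\step(i,Y)$ lies in $[0,n]$ and is non-decreasing in $i$. For $Y<_{\rm lex}Y'$ of the same length, and any $i,i'$, we have
\[
\step(i,Y)\le\lo(Y)+\occ(Y)\le\lo(Y')\le\step(i',Y').
\]

Pad $Y$ to $\tau_{j-1}$ symbols of $\lceil\lg\sigma\rceil$ bits each. The keys then become integers below $2^bn$ for some $b\ge\tau_{j-1}$ with $b=O(\tau_{j-1}\lg\sigma)=O(\lg n)$. The values are at most $2bn$. Lemma \ref{lem:ints} applies, and uses $O(m_j\lg(\sigma\tau_{j-1})+n/\tau_{j-1})$ bits including the hints.

At query time, the longest suffix of $U_j$ in $\cS_{j-1}$ is $U_{j-1}$. The string $Y$ is a substring of $P$ of $O(\lg n)$ bits at a known position, and $\lo(U_{j-1}c)$ has just been computed. So we can form the key and obtain $\lo(U_jc)$ in constant time.
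\end{proof}

Lemmas \ref{lem:strings} and \ref{lem:ints} are only ever queried on members of their sets, because membership has already been established exactly in Section \ref{sec:trees}. This is why fingerprints cause no errors.

\subsection{Query Algorithm}

To extend $P$ by a symbol $c$ on the right, proceed as follows.
\begin{enumerate}
\item If $P$ is deep, use Lemma \ref{lem:deep} and stop.
\item Find $U_1,\dots,U_h$, and put $U=U_h$. If $Uc$ does not occur, report that $Pc$ does not occur.
\item Compute the bi-intervals of $Uc$ and $U$, using Section \ref{sec:trees} and applying Lemma \ref{lem:cross} to $c$ and to $c_U$.
\item Let $W=YU$ be the suffix of $P$ of length $\min(|P|,|U|+\tau_h)$. Extend both bi-intervals to the left by $Y$, obtaining those of $Wc$ and $W$.
\item If $\occ(Wc)=0$, report that $Pc$ does not occur. If $W=P$, return the bi-interval of $Wc$. Otherwise return
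\[
\lo(Pc)=\lo(P),\qquad \occ(Pc)=\occ(P),\qquad \co(Pc)=\co(Wc)+\co(P)-\co(W).
\]
\end{enumerate}

Only the last case needs justification. There $P$ is shallow and $|W|=|U|+\tau_h$. If $W$ were branching, it would be shorter than $\ell$, and its longest suffix in $\cS_h$ would be $U$. This contradicts Claim \ref{clm:gap}. So $W$ is not branching. As $Wc$ occurs, $R$ equals $c$ throughout the co-interval of $W$, which contains the co-interval of $P$. The three formulas now follow from \eqref{eq:right}.

The algorithm performs two left extensions by at most $\tau_h$ symbols. The remaining work takes $O(h+\lg\sigma/\lg\lg n)$ time.

\subsection{Space Analysis}\label{sec:space}

By Fact \ref{fact:tools} and \eqref{eq:lin} with $\lambda=\tau_j$, the level-$j$ structures of Section \ref{sec:trees} take
\[
O\big(m_j\lg(\sigma\tau_j)+n/\tau_j+n\lg\lg n/\lg n\big)
\]
bits. Together with Lemmas \ref{lem:deep} and \ref{lem:cross}, the total is
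\[
O\Bigg(\sum_{j=1}^h\Big(m_j\lg(\sigma\tau_{j-1})+\frac n{\tau_j}\Big)+\frac{hn\lg\lg n}{\lg n}\Bigg).
\]

Choose $\rho$ uniformly from $[0,\tau_1)$. Since $\tau_j$ divides $\tau_1$, each nonempty branching string belongs to $\cS_j$ with probability at most $1/\tau_j$. By \eqref{eq:deg}, the expectation of $m_j$ is at most $\sigma+2n/\tau_j$. The term $\sigma$ contributes $O(\sigma\lg n)=O(n/\lg n)$ bits per level. The displayed bound is linear in the $m_j$, so some $\rho$ achieves the space stated in Theorem \ref{thm:reduction}. \qed

\appendix

\section{Proof of Fact \ref{fact:lf} (Backward Search)}\label{app:lf}

The map $x\mapsto x-|Y|$ is a bijection from the positions preceded by $Y$ to the positions at which $Y$ begins. It preserves the order of rows, because prepending the same string to two strings does not change how they compare. The images occupy an interval of rows starting at $\lo(Y)$. This proves the first assertion.

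Taking $i=\lo(P)$ and $j=i+\occ(P)$ gives the formulas for $\lo(YP)$ and $\occ(YP)$. A string of length $|YP|$ is colex-smaller than $YP$ in exactly two cases. Either its last $|P|$ symbols are colex-smaller than $P$, or it equals $Y'P$ with $Y'<_{\rm colex}Y$. The first case contributes $\co(P)$ positions and the second contributes $\less(j,Y)-\less(i,Y)$. This proves \eqref{eq:left}.

For \eqref{eq:compose}, the rows smaller than $i$ that are preceded by $Y_1$ are mapped onto $[i_0,i')$. Such a row is preceded by $Y'Y_1$ exactly when its image is preceded by $Y'$. This gives the identity for $\eq$. It also gives the identity for $\less$, after adding the $\less(i,Y_1)$ rows for which the last $|Y_1|$ symbols already decide the comparison. \qed

\end{document}
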